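\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\Qlbar{\overline{\mathbb{Q}}_{\ell}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\bI{\mathbf{I}}
\newcommand\bK{\mathbf{K}}
\newcommand\bR{\mathbf{R}}
\newcommand\tW{\widetilde{W}}
\newcommand\tH{\widetilde{\mathcal{H}}}
\newcommand\G{\Gamma}
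\newcommand\D{\Delta}
\newcommand\La{\Lambda}
\newcommand\Om{\Omega}
\newcommand\om{\omega}
\newcommand\vn{\varnothing}
\newcommand\ot{\otimes}
\newcommand\one{\mathbf{1}}
\newcommand\isom{\xrightarrow{\sim}}
\newcommand\lmod{\textup{-mod}}
\newcommand\PrL{\mathrm{Pr}^{L}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\Morita{\mathrm{Morita}}
\newcommand\Mod{\mathrm{Mod}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\sss{\subsubsection}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\supp}{supp}

\title{Colimit presentations of Hecke categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which diagrams of finite type parabolic subcategories have the full Hecke category as their monoidal colimit, both for Kac--Moody groups and for loop groups that need not be connected. It follows that the whole affine Hecke category of a split reductive group is a monoidal colimit of its finite Hecke subcategories exactly when the group is a product of a simply-connected group and odd special orthogonal groups. It is an iterated colimit of them exactly when the group is semisimple.
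\end{abstract}

\maketitle
\tableofcontents

\section{Statements}

\subsection{Tao--Travkin equivalence}\label{ss:TT}

The extended affine Weyl group of $\PGL_2$ acts on the real line with half an alcove as a strict fundamental domain, and it is the free product of the stabilizers of the two endpoints. For $\PGL_3$ the alcove is a triangle, the elements of length zero rotate it, and there is no such domain. We will see that this difference decides whether the affine Hecke category can be assembled from finite Hecke categories.

We begin with what is known. Let $k$ be an algebraically closed field and $G$ a connected reductive group over $k(\!(t)\!)$ which is split by a tame extension. Let $\bI\subset LG$ be an Iwahori subgroup, with quotient torus $T$. Its double cosets are indexed by $\tW=W\rtimes\Om$, where $(W,I)$ is the affine Weyl group and $\Om=\pi_0(LG)$ is a finitely generated abelian group; see \cite{PR}. Fix a prime $\ell$ invertible in $k$. The affine Hecke category $\tH$ is the ind-completion of the category of bounded constructible $\bI$-equivariant $\Qlbar$-complexes on $LG/\bI$. Convolution makes it an object of $\Alg(\PrL)$.

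Let $\cD$ be the poset of subsets $J\subset I$ for which $W_J$ is finite. For $Y\subset\tW$ down-closed in the Bruhat order, let $\tH_Y$ be the subcategory of sheaves supported on $Y$. Put $\cH=\tH_W$ and $\cH_J=\tH_{W_J}$. Let $\cD/\Om$ be the category with objects $J\in\cD$, in which a morphism $J\to J'$ is an element $\om\in\Om$ with $\om(J)\subset J'$. In the category $\Morita(\PrL)$, objects are algebras in $\PrL$ and morphisms are bimodules.

\begin{theorem}[\cite{TT}; {\cite[Theorems 1.2.3, 1.4.1 and Remark 1.4.2]{LNVY}}]\label{th:known}
\leavevmode
\begin{enumerate}
\item The category $\cH$ is the colimit of $\{\cH_J\}_{J\in\cD}$ in $\Alg(\PrL)$.
\item The bimodules $\tH_{W_{J'}\om}$ make $J\mapsto\cH_J$ a functor $\cD/\Om\to\Morita(\PrL)$, and its colimit is $\tH$.
\end{enumerate}
\end{theorem}

Part (1) is the theorem of Tao and Travkin. Li, Nadler, Varshavsky and Yun gave it a shorter, axiomatic proof and added part (2).

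\subsection{Main result}

\sss{Goal and motivation}
Theorem \ref{th:known} treats one particular diagram, and for disconnected $LG$ it describes $\tH$ only up to Morita equivalence. Whether $\tH$ itself is a colimit of finite Hecke categories in $\Alg(\PrL)$ is left open in \cite[Remark 2.4.6]{LNVY}. We give a necessary and sufficient condition for an arbitrary diagram of finite type parabolic subcategories to have colimit $\tH$, and use it to answer this question.

The proof takes Theorem \ref{th:known} and the passage to module categories from \cite{LNVY}, and a homology computation from Davis \cite[Ch.~8]{Dav}. For necessity we localize at the generic point of the torus, a familiar device in Soergel theory (see for instance \cite{EW,Tay}).

\sss{Axiomatic setting}\label{sss:ax}
Fix a Coxeter system $(W,I)$ with $I$ finite, a group $\Om$ acting on it, and a field $\La$. Extend the length function and the Bruhat order to $\tW=W\rtimes\Om$ by giving $\Om$ length zero. Let $\tH$ be a monoidal stable presentable category with a recollement indexed by $\tW$. We keep the notation above, and for locally closed $Y$ we write $\tH_Y$ for the corresponding subquotient. Consider the following conditions.
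\begin{enumerate}
\item[(H1)] For $J\in\cD$, the recollements of $\cH$ given by down-closed unions of cosets $wW_J$ are recollements of right $\cH_J$-modules.
\item[(H2)] If $J\in\cD$ and $w$ is minimal in $wW_J$, then $\tH_w\ot_{\cH_\vn}\cH_J\isom\tH_{wW_J}$.
\item[(H3)] For $\om\in\Om$ and $Y$ down-closed, $\tH_Y\ot_{\cH_\vn}\tH_\om\isom\tH_{Y\om}$ and $\tH_\om\ot_{\cH_\vn}\tH_Y\isom\tH_{\om Y}$.
\end{enumerate}
These are the conditions under which Theorem \ref{th:known} is proved in \cite{LNVY}, with (H3) written on both sides. We add two more.
\begin{enumerate}
\item[(H4)] As a monoidal category $\cH_\vn=\Mod_{\bR}$, where $\bR$ is an $E_\infty$-algebra over $\La$ whose cohomology $R$ is a polynomial or Laurent polynomial ring in at least one variable, all variables having even degree.
\item[(H5)] There are compact invertible objects $\D_w$ for $w\in\tW$, with $\D_e=\one$, such that $\{\D_w\}_{w\in Y}$ generates $\tH_Y$ for down-closed $Y$, and $\D_v*\D_w\cong\D_{vw}$ when the lengths add. The objects $\nabla_w=(\D_{w^{-1}})^{-1}$ satisfy $\Hom^\bullet(\D_v,\nabla_w)=0$ for $v\ne w$. For $s\in I$ there is a map $\D_s\to\nabla_s$ whose cone is a shift of the cone of a nonzero homogeneous element $\alpha_s\in R=\End^\bullet(\one)$.
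\end{enumerate}
Here and below, generation refers to colimits and shifts.

\sss{Diagrams of standard subgroups}
A subgroup of $\tW$ is \emph{standard} if it has the form $\G=W_J\rtimes\Om'$, where $J\in\cD$ and $\Om'\subset\Om$ preserves $J$. Then $\tH_\G$ is a monoidal full subcategory of $\tH$. When $\G$ is finite we call it a \emph{finite Hecke subcategory}.

A \emph{diagram of standard subgroups} is a functor $i\mapsto\G_i=W_{J_i}\rtimes\Om_i$ from a small $\infty$-category $\cI$ to the poset of standard subgroups. Let $\cI^+$ be $\cI$ with an initial object $0$ adjoined, and put $\G_0=\{e\}$. The \emph{coset space} of the diagram is the homotopy colimit
\[
X=\colim_{i\in\cI^+}\tW/\G_i .
\]
If the realization $|\cI|$ is contractible, one may use $\cI$ in place of $\cI^+$. We call a space \emph{acyclic} if it has the $\La$-homology of a point.

\begin{theorem}\label{th:main}
Assume (H1)--(H5). For a diagram of standard subgroups, the functor
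\begin{equation}\label{eq:main}
\colim^{\Alg}_{i\in\cI}\tH_{\G_i}\longrightarrow\tH
\end{equation}
is an equivalence if and only if $|\cI|$ is acyclic and $X$ is $2$-connected and acyclic.
\end{theorem}

For $\Om=1$ and $\cI=\cD$, the space $X$ is the Davis complex of $W$, which is contractible. This is the case of Theorem \ref{th:known}(1).

The next result turns Theorem \ref{th:known}(2) into a monoidal presentation, for every $\Om$, at the cost of a second colimit. Let $\cA_J=\tH_\Om\sqcup_{\cH_\vn}\cH_J$ be the pushout in $\Alg(\PrL)$.

\begin{theorem}\label{th:two}
Assume (H1)--(H3). The assignment $J\mapsto\cA_J$ extends to a functor from $\cD/\Om$ to the category $\Alg(\PrL)_{\tH_\Om/}$, and its colimit there is $\tH$.
\end{theorem}

\subsection{Application: connected Kac--Moody groups}\label{ss:KM}

Take $\Om=1$, and let $\cH$ be the Hecke category of a connected Kac--Moody group with maximal torus $T\ne1$, defined as in \S\ref{ss:TT} with $\La=\Qlbar$. For (H1)--(H3) see \cite[\S1.6]{LNVY}. Condition (H4) holds with $\bR=C^*(BT,\La)$. In (H5), $\D_w$ and $\nabla_w$ are the $!$- and $*$-extensions of the constant perverse sheaf on the Schubert cell of $w$, which satisfy the usual convolution formulas. The cone of $\D_s\to\nabla_s$ is supported at a point. Its stalk is a shift of $C^*_T(\mathbb{G}_m,\La)$, where $T$ acts through the simple root $\alpha_s$ up to sign. By the Gysin sequence this is a shift of the cone of $\alpha_s\in R$.

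\begin{cor}\label{c:KM}
Let $i\mapsto J_i$ be any functor $\cI\to\cD$. Then $\colim^{\Alg}_{\cI}\cH_{J_i}\to\cH$ is an equivalence if and only if the spaces $B_J=|\{i\in\cI: J_i\supset J\}|$ are acyclic for all $J\in\cD$, and $H_1(B_{\{s\}},\ZZ)=0$ for all $s\in I$.
\end{cor}

\begin{remark}
In particular, no maximal element of $\cD$ can be left out of a presentation. The criterion is nevertheless weaker than cofinality, which asks that every $B_J$ be contractible. For example, take a maximal $J\ne\vn$ and replace it in $\cD$ by the face poset of a triangulation of $\RR P^2$, with every face labelled $J$ and placed above all proper subsets of $J$. The colimit is still $\cH$ if $|J|\ge2$, but not if $|J|=1$.
\end{remark}

\subsection{Application: disconnected twisted loop groups}\label{ss:loop}

Return to \S\ref{ss:TT} and assume $T\ne1$; otherwise $\tW$ is finite. Conditions (H1)--(H5) hold for the same reasons as in \S\ref{ss:KM}. The group $\tW$ acts by affine isometries on the apartment $V$.

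\begin{theorem}\label{th:loop}
\leavevmode
\begin{enumerate}
\item The category $\tH$ is the colimit in $\Alg(\PrL)$ of some diagram of its finite Hecke subcategories and their inclusions if and only if $\Om$ is finite and acts on $V$ through a group generated by reflections (possibly the trivial group).
\item The category $\tH$ lies in the closure of its finite Hecke subcategories under colimits in $\Alg(\PrL)$ if and only if $\Om$ is finite. In that case two successive colimits suffice.
\end{enumerate}
\end{theorem}

When the condition in (1) holds, one may use the stabilizers of the faces of a fundamental chamber of $\tW$ in $V$.

\begin{cor}\label{c:split}
Let $G$ be split. Then $\tH$ is a monoidal colimit of its finite Hecke subcategories if and only if
\[
G\cong G'\times\SO_{2n_1+1}\times\dots\times\SO_{2n_m+1}
\]
with $G'$ semisimple and simply-connected, $m\ge0$ and $n_j\ge1$. It is an iterated monoidal colimit of them if and only if $G$ is semisimple.
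\end{cor}

One might hope to do better with the Hecke categories of other groups, and with functors other than inclusions. In the basic examples this does not help. Call an object of $\Alg(\PrL)$ \emph{finite} if it is stable and generated by finitely many dualizable objects. By (H5), this includes the finite Hecke subcategories attached to any group.

\begin{theorem}\label{th:arb}
\leavevmode
\begin{enumerate}
\item If $\Om$ is infinite, as for $G=\mathrm{GL}_n$, then $\tH$ is not in the closure of the finite objects of $\Alg(\PrL)$ under colimits.
\item If $G=\PGL_q$ with $q>2$ a prime power, then $\tH$ is not the colimit of any diagram of finite objects of $\Alg(\PrL)$.
\end{enumerate}
\end{theorem}

We do not know whether the conclusion of (2) holds for every semisimple group excluded by Theorem \ref{th:loop}(1).

\subsection{Variants}

\sss{Other sheaf theories}
Theorem \ref{th:two} and the existence statements in Theorem \ref{th:loop} use only (H1)--(H3). They therefore hold in the Betti, \'etale, $D$-module, motivic and monodromic settings of \cite[\S1.6]{LNVY}. The remaining results hold whenever (H4) and (H5) do. For instance, one can replace $\Qlbar$ by any coefficient field $\La$ for which the simple roots are nonzero in $H^2(BT,\La)$.

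\sss{The role of the ind-completion}
Our converse statements use the generic point of $\operatorname{Spec}R$. This point is lost if equivariant sheaves are defined by descent from ind-constructible sheaves on schemes, instead of by the ind-completion in \S\ref{ss:TT}. We do not claim the converse statements for that version of $\tH$.

\section{Proofs}

\subsection{Proof of Theorem \ref{th:main}: first reductions}\label{ss:red}

In \S\ref{ss:red}--\S\ref{ss:nec} we assume (H1)--(H5). Colimits of monoidal categories are taken in $\Alg(\PrL)$.

\sss{Two formal facts}\label{sss:formal}
First, for any diagram $F$ on $\cI^+$ we have
\begin{equation}\label{eq:cone}
\colim_{\cI^+}F\cong\colim_{\cI}F\ \sqcup_{\colim_{\cI}F(0)}\ F(0),
\end{equation}
where the middle term is the colimit of a constant diagram.

Second, let $\cA=\colim_{\cI}\cA_i$ with $|\cI|$ contractible. Then $\cA\lmod\cong\lim\cA_i\lmod$ by \cite[Cor.~4.8.5.13]{HA}. Given a monoidal functor $\cA\to\cB$, restriction from $\cB\lmod$ to this limit has the left adjoint $\cN_\bullet\mapsto\colim_i\cB\ot_{\cA_i}\cN_i$. As in \cite[\S2.1]{LNVY}, the functor $\cA\to\cB$ is an equivalence if and only if the unit maps
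\begin{equation}\label{eq:unit}
\cN_i\longrightarrow\colim_{i'\in\cI}\cB\ot_{\cA_{i'}}\cN_{i'}
\end{equation}
are equivalences for all $\cN_\bullet$. Indeed, for $\cN_\bullet=\cA$ the unit map is $\cA\to\cB$.

For a space $Z$ and $\cC\in\PrL$, write $\cC\ot Z$ for the constant colimit in $\PrL$, and $\cC^Z=\Fun(Z,\cC)$. For monoidal $\cA$, write $\cA\odot Z$ for the constant colimit in $\Alg(\PrL)$. Thus $\Map(\cA\odot Z,\cC)=\Map(\cA,\cC^Z)$, where $\cC^Z$ has the pointwise monoidal structure.

\begin{lemma}\label{l:const}
Let $\cC\in\PrL$ be a module over $\Mod_\La$, and let $Z$ be a space.
\begin{enumerate}
\item If $\cC\neq0$, then $\cC\ot Z\to\cC$ is an equivalence if and only if $Z$ is simply-connected and acyclic.
\item If $Z$ is acyclic, then the constant diagram functor $\cC\to\cC^Z$ is fully faithful.
\item If $Z$ is acyclic, $H_1(Z,\ZZ)=0$ and $\cC$ is monoidal, then every invertible object of $\cC^Z$ is constant.
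\end{enumerate}
\end{lemma}

\begin{proof}
(1) The right adjoint of the functor is $\cC\to\cC^Z$, which is not an equivalence if $Z$ is empty or disconnected. Let $Z$ be connected, with loop group $\Pi$. Then $\cC^Z$ is the category of $C_*(\Pi,\La)$-modules in $\cC$, and $\cC\to\cC^Z$ is restriction along the augmentation. Testing on a nonzero free module shows that it is an equivalence exactly when $\Pi$ is acyclic. By the Serre spectral sequence, this means that $Z$ is simply-connected and acyclic.

(2) Maps between constant diagrams are given by $C^*(Z,\Hom(c,c'))$, and $\Hom(c,c')$ is a $\La$-module.

(3) An invertible object is a map from $Z$ to a component of the space of objects of $\cC$, and this component is equivalent to $B\mathrm{Aut}(\one)$. Its fundamental group is abelian, and its higher homotopy groups are $\La$-vector spaces. Since $H_1(Z,\ZZ)=0$, the map lifts to the universal cover. The lift is null-homotopic by obstruction theory, because $Z$ is acyclic.
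\end{proof}

For $J\in\cD$ put $\partial\cH_J=\colim_{J'\subsetneq J}\cH_{J'}$. For $J=\vn$ this is the initial algebra.

\begin{lemma}\label{l:cell}
Let $J\in\cD$ and let $Z$ be acyclic. If $|J|=1$, assume also that $H_1(Z,\ZZ)=0$. Then
\[
(\cH_J\odot Z)\sqcup_{\partial\cH_J\odot Z}\partial\cH_J\isom\cH_J .
\]
\end{lemma}

\begin{proof}
We must show that for every $\cC\in\Alg(\PrL)$ the map
\[
\Map(\cH_J,\cC)\to\Map(\cH_J,\cC^Z)\times_{\Map(\partial\cH_J,\cC^Z)}\Map(\partial\cH_J,\cC)
\]
is an equivalence. We may assume that a monoidal functor $\cH_J\to\cC^Z$ exists. Evaluating it at a point of $Z$ makes $\cC$ a module over $\Mod_\La$. By Lemma \ref{l:const}(2), $\cC\to\cC^Z$ is fully faithful, so both sides are unions of components of $\Map(\cH_J,\cC^Z)$.

It remains to see that if $\phi:\cH_J\to\cC^Z$ takes constant values on each $\cH_{J'}$ with $J'\subsetneq J$, then all its values are constant. Constant objects are closed under colimits, shifts and products. By (H5) it is enough that $\phi(\D_s)$ be constant for $s\in J$. This is vacuous for $J=\vn$. It follows from Lemma \ref{l:const}(3) for $|J|=1$, and it is part of the hypothesis for $|J|\ge2$.
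\end{proof}

The case $J=\vn$, together with \eqref{eq:cone}, gives
\begin{equation}\label{eq:plus}
\colim_{\cI}\tH_{\G_i}\isom\colim_{\cI^+}\tH_{\G_i}\qquad\text{if $|\cI|$ is acyclic.}
\end{equation}

\sss{Unfolding a diagram}\label{sss:unfold}
The \emph{unfolding} of a diagram of standard subgroups is the total category $\cJ$ of the left fibration classified by $i\mapsto\Om/\Om_i$. Its objects are pairs $j=(i,\om\Om_i)$, and $\Om$ acts on it by left translation. Setting $J_j=\om(J_i)$ defines an $\Om$-equivariant functor $\cJ\to\cD$. We have
\[
\tW/\G_i=\coprod_{j\text{ over }i}W/W_{J_j},\qquad wW_{J_j}\mapsto w\om\G_i .
\]
So if $\cJ$ is the unfolding of the diagram on $\cI^+$, then $X=\colim_{\cJ}W/W_{J_j}$.

For any functor $\cJ\to\cD$, let $\cJ_{\supset J}$ be the full subcategory of those $j$ with $J_j\supset J$, and put $B_J=|\cJ_{\supset J}|$. The next lemma is a consequence of Davis's formula \cite[Ch.~8]{Dav}, whose short proof we include.

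\begin{lemma}\label{l:davis}
Suppose that $X=\colim_{\cJ}W/W_{J_j}$ is $2$-connected and acyclic. Then $B_\vn$ is $2$-connected, every $B_J$ is acyclic, and $H_1(B_{\{s\}},\ZZ)=0$ for $s\in I$.
\end{lemma}

\begin{proof}
The identity cosets make $B_\vn=|\cJ|$ a retract of $X$, so it is $2$-connected and acyclic.

The right descent set $\Des(w)$ of any $w\in W$ lies in $\cD$. Put
\[
b_w=\sum_{v\in W_{\Des(w)}}(-1)^{\ell(v)}wv\in\ZZ[W].
\]
Its image in $\ZZ[W/W_J]$ is zero if $J$ meets $\Des(w)$. The remaining $w$ are the minimal coset representatives, and the images of their $b_w$ form a basis by triangularity. Hence the functor $J\mapsto\ZZ[W/W_J]$ is a direct sum indexed by $w$. The summand of $w$ has value $\ZZ$ if $J\cap\Des(w)=\vn$, and $0$ otherwise. It is the total cofiber of the cube, indexed by $J'\subset\Des(w)$, of functors with value $\ZZ$ on $J\supset J'$ and $0$ elsewhere. Taking colimits over $\cJ$ gives
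\[
C_*(X,\ZZ)\cong\bigoplus_{w\in W}C_{\Des(w)},
\]
where $C_J$ is the total cofiber of the cube $\{C_*(B_{J'},\ZZ)\}_{J'\subset J}$.

Every $J\in\cD$ is the descent set of the longest element of $W_J$. The term $w=e$ accounts for all of $H_*(X,\La)$, so $C_J\ot\La=0$ for $J\ne\vn$. If $B_{J'}$ is acyclic for all $J'\subsetneq J$, then $C_J\ot\La$ is a shift of the reduced chain complex of $B_J$. By induction every $B_J$ is acyclic. Finally, $H_1(B_{\{s\}},\ZZ)\cong H_2(C_{\{s\}})$ is a summand of $H_2(X,\ZZ)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}: sufficiency}

\begin{prop}\label{p:conn}
Let $\cJ\to\cD$ be a functor such that every $B_J$ is acyclic and $H_1(B_{\{s\}},\ZZ)=0$ for all $s\in I$.
\begin{enumerate}
\item We have $\colim_{\cJ}\cH_{J_j}\isom\cH$.
\item If moreover $B_\vn$ is $2$-connected, then $\cH\lmod\isom\lim_{\cJ^{\mathrm{op}}}\cH_{J_j}\lmod$.
\end{enumerate}
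\end{prop}

\begin{proof}
(1) Extend $J\mapsto\cH_J$ to a colimit-preserving functor $Q\mapsto\cH\langle Q\rangle$ on presheaves of spaces on $\cD$. Let $h_J$ be the presheaf represented by $J$, and $\partial h_J\subset h_J$ the subpresheaf supported on the proper subsets of $J$. The presheaf $Q_{-1}=\colim_{\cJ}h_{J_j}$ has values $B_J$, and $\cH\langle Q_{-1}\rangle=\colim_{\cJ}\cH_{J_j}$.

Let $Q_m$ be obtained from $Q_{-1}$ by collapsing $B_J$ to a point for all $|J|\le m$. Comparing values shows that $Q_{m-1}\to Q_m$ is a pushout of the coproduct, over $|J|=m$, of the maps
\[
(B_J\times h_J)\sqcup_{B_J\times\partial h_J}\partial h_J\longrightarrow h_J .
\]
By Lemma \ref{l:cell}, the functor $\cH\langle-\rangle$ sends these maps to equivalences. For large $m$ the presheaf $Q_m$ is final, so $\cH\langle Q_m\rangle=\colim_{\cD}\cH_J$. This is $\cH$ by Theorem \ref{th:known}(1).

(2) Part (1) also applies to $\cJ^+$, with the initial object sent to $\vn$. By \S\ref{sss:formal}, $\cH\lmod$ is the limit of the categories $\cH_{J_j}\lmod$ over $\cJ^+$. By the dual of \eqref{eq:cone}, it suffices to show that
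\[
\cH_\vn\lmod\longrightarrow\Fun(B_\vn,\cH_\vn\lmod)
\]
is an equivalence. Let $\Pi$ be the loop group of $B_\vn$. The target is the category of modules over the group algebra $\cH_\vn\ot\Pi$, and the functor is restriction along its augmentation. Since $\Pi$ is simply-connected and acyclic, the augmentation is an equivalence by Lemma \ref{l:const}(1).
\end{proof}

The following proposition does not use (H4) or (H5).

\begin{prop}\label{p:unfold}
Consider a diagram of standard subgroups with $|\cI|$ contractible and with unfolding $\cJ$. If $\cH\lmod\isom\lim_{\cJ^{\mathrm{op}}}\cH_{J_j}\lmod$, then \eqref{eq:main} is an equivalence.
\end{prop}

\begin{proof}
We check \eqref{eq:unit} for an object $\cN_\bullet$ of $\lim\tH_{\G_i}\lmod$. For $j=(i,\om\Om_i)$, the coset $\om\G_i=W_{J_j}\om\Om_i$ is down-closed. By (H3), $\tH_{\om\G_i}$ is an $(\cH_{J_j},\tH_{\G_i})$-bimodule, and
\[
\tH_{\om\G_i}\cong\tH_\om\ot_{\cH_\vn}\tH_{\G_i},\qquad
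\cH\ot_{\cH_{J_j}}\tH_{\om\G_i}\cong\tH_{W\om\G_i}.
\]
For the second equivalence, decompose both sides over $\om'\in\om\Om_i$; each summand is $\cH\ot_{\cH_\vn}\tH_{\om'}$.

Put $\cN'_j=\tH_{\om\G_i}\ot_{\tH_{\G_i}}\cN_i$. The inclusions of cosets make this a diagram of $\cH_{J_j}$-modules on $\cJ$. Its transition functors are equivalences, since $\cN'_j\cong\tH_\om\ot_{\cH_\vn}\cN_i$. So $\cN'_\bullet$ is an object of $\lim\cH_{J_j}\lmod$. As $\tH$ is the direct sum of the $\tH_{W\om\G_i}$ over $\Om/\Om_i$, we get
\[
\colim_{i\in\cI}\tH\ot_{\tH_{\G_i}}\cN_i\cong\colim_{j\in\cJ}\cH\ot_{\cH_{J_j}}\cN'_j .
\]
By hypothesis, every $\cN'_j$ maps to the right side by an equivalence. For $j=(i,\Om_i)$ this map is \eqref{eq:unit}.
\end{proof}

Now suppose that $|\cI|$ is acyclic and $X$ is $2$-connected and acyclic. By \eqref{eq:plus} we may replace $\cI$ with $\cI^+$. Lemma \ref{l:davis} shows that the unfolding satisfies the hypotheses of Proposition \ref{p:conn}(2). By Proposition \ref{p:unfold}, \eqref{eq:main} is an equivalence.

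\subsection{Proof of Theorem \ref{th:main}: necessity}\label{ss:nec}

\sss{The generic Hecke category}\label{sss:gen}
Let $\bK$ be obtained from $\bR$ by inverting all nonzero homogeneous $f\in R$. Its cohomology $K$ is a graded field concentrated in even degrees, so every $\bK$-module is a sum of shifts of $\bK$.

Since $\D_w$ is invertible, left and right convolution each identify $R$ with $\End^\bullet(\D_w)$. Hence $\Cone(f)*\D_w\cong\D_w*\Cone(f')$, where $f\mapsto f'$ is a graded automorphism of $R$. The subcategory generated by these objects, for all $w$ and all $f\ne0$, is therefore a two-sided ideal. Let $\cK$ be the quotient of $\tH$ by it. This is a monoidal category, and the localization functor is $\bK*(-)$. For compact $x\in\tH$ we have
\[
\Hom^\bullet_{\cK}(x,y)=K\ot_R\Hom^\bullet_{\tH}(x,y).
\]

Let $\delta_w\in\cK$ be the image of $\D_w$. The map $\D_s\to\nabla_s$ becomes invertible in $\cK$, so $\delta_s*\delta_s\cong\one$. It follows that $\delta_v*\delta_w\cong\delta_{vw}$ for all $v,w$, and that $\delta_w$ is also the image of $\nabla_w$. By (H5), the $\delta_w$ are mutually orthogonal compact generators. Thus
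\[
\cK=\bigoplus_{w\in\tW}\cK_w,\qquad \cK_e=\Mod_{\bK},\qquad \cK_w=\cK_e*\delta_w .
\]
For a subgroup $\G\subset\tW$, put $\cK_\G=\bigoplus_{w\in\G}\cK_w$.

If $\G$ is standard, a monoidal functor out of $\cK_\G$ is the same as a monoidal functor out of $\tH_\G$ that inverts all the endomorphisms $f$ of the unit. The same holds for $\G=\tW$. Assume from now on that \eqref{eq:main} is an equivalence. Then $\cI$ is nonempty, since the initial algebra is not stable, and we conclude that
\begin{equation}\label{eq:gen}
\colim_{\cI}\cK_{\G_i}\isom\cK .
\end{equation}

\begin{lemma}\label{l:Iac}
The space $B=|\cI|$ is acyclic.
\end{lemma}

\begin{proof}
Extend the diagram in \eqref{eq:gen} to $\cI^+$ by placing the initial algebra at $0$. This does not change its colimit. By \S\ref{sss:formal}, $\cK$ is the colimit in $\PrL$, over $\cI^+$, of the categories $\cK\ot_{\cK_{\G_i}}\cK$ for $i\in\cI$ and $\cK\ot\cK$ for $i=0$.

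Let $m_i$ be the multiplication functors to $\cK$, let $m_i^R$ be their right adjoints, and put $E_i=m_im_i^R(\one)$. Then $\colim_{\cI^+}E_i\cong\one$. Indeed, $\cK$ is also the limit along the right adjoints, so
\[
\Hom(\one,y)=\lim\Hom(m_i^R\one,m_i^Ry)=\lim\Hom(E_i,y).
\]
By \eqref{eq:cone}, the natural map
\[
E_0\ot\widetilde C_*(B,\La)\longrightarrow\operatorname{fib}(\colim_{\cI}E_i\to\one)
\]
is an isomorphism.

Define $E'$ in the same way from the multiplication $\cK\ot_{\cK_e}\cK\to\cK$. The maps $E_0\to E_i$ for $i\in\cI$ factor compatibly through $E'$. So the isomorphism above factors through $E'\ot\widetilde C_*(B,\La)$. Suppose that $B$ is not acyclic. Then a shift of $\La$ is a summand of $\widetilde C_*(B,\La)$, and therefore $\Hom^\bullet(\one,E_0)\to\Hom^\bullet(\one,E')$ is injective.

The category $\cK\ot_{\cK_e}\cK$ is a direct sum of copies of $\cK$, each mapped to $\cK$ by an equivalence. Hence $E'$ is a sum of copies of $\one$, and $\Hom^\bullet(\one,E')$ is even. On the other hand, the summand $\cK_e\ot\cK_e$ of $\cK\ot\cK$ contributes to $E_0$ the summand $\bK\ot_{\bK\ot\bK}\bK$. This is the Hochschild homology of $\bK$ over the sphere spectrum. For a variable $x\in R$, Connes' operator gives it a class $dx$ of odd degree. This class is nonzero. Indeed, $\bR$ is formal as an associative $\La$-algebra, so the Hochschild homology of $\bK$ over $\La$ is $K\ot_R\bigwedge^*_R\Omega^1_{R/\La}$, where the image of $dx$ is nonzero. This contradicts injectivity.
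\end{proof}

By \eqref{eq:plus}, we may now replace $\cI$ with $\cI^+$, also in \eqref{eq:gen}.

\sss{Twisting by the colimit of the groups}\label{sss:twist}
For a homomorphism of discrete groups $\pi:\Pi\to\tW$, consider the monoidal full subcategory
\[
\cK_\Pi=\bigoplus_{\gamma\in\Pi}\cK_{\pi(\gamma)}\ot\{\gamma\}\subset\cK\ot\Pi .
\]
For a subgroup $\G\subset\tW$, projection to $\cK$ identifies it with the category $\cK_\G$ defined earlier. We obtain monoidal functors $\cK_\G\to\cK\ot\G$, natural in $\G$. They make $\cK\ot L$ a $\cK_\G$-module for every space $L$ with a $\G$-action. The map from $L$ to the induced space $\tW\times^\G L$ gives a natural functor
\begin{equation}\label{eq:ind}
\cK\ot_{\cK_\G}(\cK\ot L)\longrightarrow\cK\ot(\tW\times^\G L).
\end{equation}
It is an equivalence: on the summand indexed by a coset $g\G$, both sides are $\cK\ot L$ and the functor is convolution with $\delta_g$.

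Let $\widehat\G$ be the colimit of the $\G_i$ in group objects in spaces, so that $B\widehat\G=\colim_{\cI^+}B\G_i$. Colimits of spaces commute with base change. Hence $X$ is the fiber of $B\widehat\G\to B\tW$, and $\colim_i\tW\times^{\G_i}L=\tW\times^{\widehat\G}L$ for any $\widehat\G$-space $L$.

Take $L=\widehat\G$, and apply \eqref{eq:unit} to the compatible family of $\cK_{\G_i}$-modules $\cK\ot\widehat\G$. By \eqref{eq:ind}, the unit map is
\[
\cK\ot\widehat\G\longrightarrow\cK\ot\tW ,
\]
induced by $\widehat\G\to\tW$. It is an equivalence by \eqref{eq:gen}. By Lemma \ref{l:const}(1), every fiber of $\widehat\G\to\tW$ is simply-connected and acyclic. In particular $\pi_0\widehat\G\to\tW$ is onto, so $X$ is connected. The fiber over $e$ is the loop space of $X$, so $X$ is $2$-connected and acyclic. This completes the proof of Theorem \ref{th:main}.

\sss{Proof of Corollary \ref{c:KM}}
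The conditions are sufficient by Proposition \ref{p:conn}(1). Conversely, suppose the colimit is $\cH$. Theorem \ref{th:main} shows that $B_\vn=|\cI|$ is acyclic. The spaces $B_J$ with $J\ne\vn$ are the same for $\cI$ and $\cI^+$, so the remaining conditions follow from Theorem \ref{th:main} and Lemma \ref{l:davis}.

\subsection{Proof of Theorem \ref{th:two}}

Let $F:\cD/\Om\to\Morita(\PrL)$ be the functor of Theorem \ref{th:known}(2). The object $\vn$ spans a full subcategory $B\Om\subset\cD/\Om$. Let $p:\cD/\Om\to B\Om$ be the projection, and put $F_0=F|_{B\Om}\circ p$. The inclusions $\vn\subset J$ give a natural transformation $F_0\to F$.

The functor $p$ is cofinal by \cite[Theorem 4.1.3.1]{HTT}, since its comma category is $\cD$, which is contractible. Applying Theorem \ref{th:known}(2) to $\tH_\Om$ and to $\tH$, we identify $\colim F_0\to\colim F$ with the inclusion $\tH_\Om\to\tH$.

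Pushouts in $\Alg(\PrL)$ remain pushouts in $\Morita(\PrL)$ by \cite[Cor.~4.8.5.13]{HA}. So the pointwise pushout $F\sqcup_{F_0}\tH_\Om$ exists. It is a functor from $\cD/\Om$ to $\Morita(\PrL)_{\tH_\Om/}$ with values $\cA_J$. For $\cC$ in this undercategory, the space of maps $\cA_J\to\cC$ is a fiber of $\Map(F(J),\cC)\to\Map(F_0(J),\cC)$. The limit of these spaces is the corresponding fiber of $\Map(\tH,\cC)\to\Map(\tH_\Om,\cC)$. Thus the colimit in the undercategory is $\tH$.

Finally, $\Alg(\PrL)_{\tH_\Om/}\to\Morita(\PrL)_{\tH_\Om/}$ is fully faithful. Indeed, the endomorphisms of the left $\cC$-module $\cC$ are the right multiplications. So a $(\cC,\cA)$-bimodule identified with $\cC$ as a $(\cC,\tH_\Om)$-bimodule is the same as a monoidal functor $\cA\to\cC$ under $\tH_\Om$. Our diagram and its colimit lie in this full subcategory, and the theorem follows.

\subsection{Proof of Theorem \ref{th:loop}}

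When $\Om$ is finite, the closed fundamental alcove $A\subset V$ is a product of simplices, of dimension $n=\dim T\ge1$. Its closed faces $A_J$ are indexed by $J\in\cD$, and its barycentric subdivision is the nerve of $\cD$. Since $A$ is a strict fundamental domain for $W$, the stabilizer in $\tW$ of a point $a\in A$ is the finite standard subgroup $W_a\rtimes\Om_a$.

\sss{Existence}
Suppose that $\Om$ is finite and acts through a group generated by reflections. Then $\tW$ acts on $V$ through an affine reflection group, and a closed chamber $C\subset A$ of that group is a strict fundamental domain. Let $\cI$ be the poset of faces of $C$ under reverse inclusion, and let $\G_i$ be the pointwise stabilizer of the face $i$. The poset $\cI$ has an initial object.

The unfolding $\cJ$ is the poset of cells of the subdivision of $A$ by the translates of $C$. The subposet $\cJ_{\supset J}$ consists of the cells in $A_J$, so it is contractible. Hence $\cJ\to\cD$ is cofinal. By Theorem \ref{th:known}(1) and \S\ref{sss:formal}, the hypothesis of Proposition \ref{p:unfold} holds. Therefore $\tH=\colim_{\cI}\tH_{\G_i}$.

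For any finite $\Om$, the category $\cA_J$ is a pushout of finite Hecke subcategories. Theorem \ref{th:two} expresses $\tH$ as a colimit over $(\cD/\Om)^+$ of the $\cA_J$ and $\tH_\Om$. This gives the existence statement in (2). The converse in (2) is contained in Theorem \ref{th:arb}(1), proved below.

\sss{The obstruction}
Suppose that \eqref{eq:main} is an equivalence for a diagram of finite standard subgroups. Let $\beta:\cJ\to\cD$ be the unfolding of the diagram on $\cI^+$. By Theorem \ref{th:main} and Lemma \ref{l:davis}, every $B_J$ is acyclic. Since $B_\vn$ is connected, the finite groups $\Om_i$ generate $\Om$. As $\Om$ is finitely generated and abelian, it is finite.

Let $\Om_r\subset\Om$ be generated by the elements that act on $V$ trivially or by reflections. We must show that $\Om_r=\Om$.

Regard $\beta$ as a simplicial map to the barycentric subdivision of $A$. The preimage of each face $A_J$ is $\cJ_{\supset J}$, which is acyclic. By Mayer--Vietoris,
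\[
\beta_*:H_n(\cJ,\beta^{-1}\partial A;\La)\isom H_n(A,\partial A;\La).
\]
We use normalized chains. The right side is then the line spanned by the fundamental chain $[A]$, in which every $n$-simplex has coefficient $\pm1$. Choose an $n$-chain $z$ on $\cJ$ with $\beta_*z=[A]$ and with $\partial z$ supported over $\partial A$.

A simplex of $\cJ$ consists of a simplex $i_0\to\dots\to i_m$ of $\cI^+$ and a coset $\om\Om_{i_0}$. Call $\Om_{i_0}$ the \emph{group} of the simplex. It fixes the image of the simplex in $A$ pointwise, because it lies in every $\Om_{i_l}$ and $\Om$ is abelian. Call the simplex \emph{marked} if $\om\Om_{i_0}\subset\Om_r$. The group of a simplex is contained in the group of each of its faces. Hence:
\begin{itemize}
\item[($*$)] If $\tau$ is a face of $\sigma$ and the group of $\tau$ lies in $\Om_r$, then $\sigma$ is marked if and only if $\tau$ is.
\end{itemize}

Let $z'$ be the part of $z$ supported on marked simplices. Consider an $(n-1)$-simplex $\tau$ of $\cJ$ whose image is nondegenerate and not contained in $\partial A$. Its group fixes a hyperplane, so it lies in $\Om_r$. By ($*$), the coefficient of $\tau$ in $\partial z'$ equals its coefficient in $\partial z$ if $\tau$ is marked, and is zero otherwise. In both cases it is zero. Thus $\beta_*z'$ is a relative cycle, and
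\[
\beta_*z'=d\,[A]\qquad\text{for some }d\in\La .
\]

We compute $d$ near a special vertex $v$ of $A$. The stabilizer $W_v$ maps onto the group of linear parts of $\tW$. So an element of $\Om$ fixing $v$ acts as an element of $W_v$ preserving $A$, that is, trivially. Therefore every object $(i,\om\Om_i)$ of $\cJ$ over $v$ has $\Om_i\subset\Om_r$. The fiber of $\beta$ over $v$ is acyclic, hence connected, so the class $c(v)=\om\Om_r\in\Om/\Om_r$ is the same for all these objects. By equivariance, $c(\om'v)=\om'c(v)$ for $\om'\in\Om$.

Choose an $n$-simplex $\rho$ of $A$ containing $v$. By ($*$), the simplices over $\rho$ are all marked if $c(v)$ is trivial, and all unmarked otherwise. Comparing the coefficients of $\rho$ gives $d=1$ in the first case and $d=0$ in the second. But $d$ does not depend on $v$, while $c$ takes every value in $\Om/\Om_r$ on the orbit $\Om v$. Hence $\Om_r=\Om$.

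\sss{Proof of Corollary \ref{c:split}}
For split $G$ we have $\Om=\pi_1(G)$, which is finite exactly when $G$ is semisimple. In that case $\Om$ is a subgroup of $\prod_j\pi_1(G_j)$, where the $G_j$ are the simple factors of the adjoint group, and it acts faithfully on $A$. An element is a reflection exactly when it acts on $I$ as a single transposition. By the tables in \cite{Bou}, these elements are the generators of the groups $\pi_1(G_j)=\ZZ/2$ with $G_j$ of type $B_n$, where $B_1=A_1$ and $B_2=C_2$. So $\Om$ is generated by reflections exactly when it is the product of some of these groups. This means that $G$ has the stated form.

\subsection{Proof of Theorem \ref{th:arb}}

\sss{Generic supports}
For $x\in\cK$, let $\supp(x)\subset\tW$ be the set of $w$ at which $x$ has a nonzero component. Every object of $\cK$ is a sum of shifts of the $\delta_w$, so $\supp(x*y)=\supp(x)\supp(y)$.

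Let $\phi:\cF\to\cK$ be a monoidal functor with $\cF$ finite, and put $S(\phi)=\bigcup_{x\in\cF}\supp\phi(x)$. The unit of $\cK$ is compact, so dualizable objects of $\cK$ are compact and have finite support. Since finitely many dualizable objects generate $\cF$, the set $S(\phi)$ is finite. It contains $e$ and is closed under products. So it is a finite subgroup of $\tW$, and $\phi$ lands in $\cK_{S(\phi)}$.

\sss{Proof of (1)}
Let $\tW^0\ne\tW$ be the preimage of the torsion subgroup of $\Om$. Consider the algebras $\cA$ for which $\Map(\cA,\cK_{\tW^0})\to\Map(\cA,\cK)$ is an equivalence. This class is closed under colimits, and it contains all finite algebras by the preceding paragraph. It does not contain $\tH$, because the localization $\tH\to\cK$ does not land in $\cK_{\tW^0}$.

\sss{Proof of (2)}
Let $q$ be a power of the prime $p$. The group $\Om=\ZZ/q$ permutes the vertices of the simplex $A$ cyclically. Let $\tW^0$ be the preimage of $p\Om$. If $g\notin\tW^0$ fixes a point of $A$, then that point is fixed by a generator of $\Om$. So it is the barycenter, and $g$ generates $\Om$. Every finite subgroup of $\tW$ fixes a point of $V$. Consequently a finite subgroup either lies in $\tW^0$, or is the stabilizer $\Om_y\cong\ZZ/q$ of the barycenter $y$ of a unique alcove.

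Let $\widehat W$ be the group obtained by amalgamating $\tW^0$ with all the groups $\Om_y$ along the subgroups $\Om_y\cap\tW^0$. It comes with a homomorphism $\widehat W\to\tW$. Every finite subgroup $S\subset\tW$ has a preferred lift to $\widehat W$, and these lifts respect inclusions. By \S\ref{sss:twist}, they give compatible monoidal functors $\cK_S\to\cK_{\widehat W}$ over $\cK$.

Suppose that $\tH=\colim_i\cF_i$ with all $\cF_i$ finite, and let $\phi_i:\cF_i\to\cK$ be the resulting functors. The groups $S(\phi_i)$ increase along the morphisms of the diagram. Hence the composites $\cF_i\to\cK_{S(\phi_i)}\to\cK_{\widehat W}$ assemble to a monoidal functor
\[
\psi:\tH\longrightarrow\cK_{\widehat W}
\]
lifting the localization $\tH\to\cK$.

Since $\delta_w$ is indecomposable, $\psi(\D_w)$ is supported at a single element $\hat w\in\widehat W$, which lifts $w$. We have $\widehat{vw}=\hat v\hat w$ when the lengths add. The projection $\cK_{\widehat W}\to\cK$ is conservative, so $\psi$ inverts the map $\D_s\to\nabla_s$. This gives $\hat s^2=1$ for $s\in I$. These relations present $\tW$, so $w\mapsto\hat w$ is a homomorphism splitting $\widehat W\to\tW$.

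Through this splitting, $\tW$ acts on the Bass--Serre tree of the amalgam with finite edge stabilizers. It contains a lattice of finite index and of rank $q-1\ge2$. If some element acted hyperbolically, then so would an element of the lattice. The lattice would then act by translations on the axis of that element, with infinite kernel, which is impossible. So every element of $\tW$ fixes a vertex. As $\tW$ is finitely generated, it has a common fixed vertex \cite[I.6.5]{Ser}. Projecting back from $\widehat W$, we find that $\tW$ is contained in a conjugate of $\tW^0$ or of some $\Om_y$. This is a contradiction, and the proof is complete.

\begin{thebibliography}{LNVY}

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[Dav]{Dav} M.~W.~Davis, \emph{The geometry and topology of Coxeter groups}, London Math. Soc. Monographs 32, Princeton University Press, 2008.

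\bibitem[EW]{EW} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory 20 (2016), 295--374.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Math. Studies 170, Princeton University Press, 2009.

\bibitem[LNVY]{LNVY} P.~Li, D.~Nadler, Y.~Varshavsky and Z.~Yun, \emph{Tao--Travkin equivalence revisited}, arXiv:2610.05465.

\bibitem[PR]{PR} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, with an appendix by T.~Haines and M.~Rapoport, Adv. Math. 219 (2008), 118--198.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Tay]{Tay} J.~Taylor, \emph{Universal monodromic tilting sheaves}, arXiv:2305.03033.

\bibitem[TT]{TT} J.~Tao and R.~Travkin, \emph{The affine Hecke category is a monoidal colimit}, arXiv:2009.10998.

\end{thebibliography}

\end{document}
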